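\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Paying for security in NOT gates:\\ the negation complexity of pseudorandom generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit computing a pseudorandom generator must contain at least one NOT gate (Goldreich and Izsak, ToC 2012), and $\log n+O(1)$ NOT gates always suffice, where $n$ is the seed length. Guo, Malkin, Oliveira and Rosen (TCC 2015) asked where in this range the truth lies.

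We show that for generators of polynomial stretch the answer is governed by the security level. Say that a generator has $H$ bits of security if circuits of size $2^H$ have advantage at most $2^{-H}$ against it. For every constant $0<\delta\le 8$ we prove the following.
\begin{enumerate}
\item A generator with $n^{1+\delta}$ outputs and $H\le n^{\delta/8}$ bits of security needs $\log H-\log\log n-O(1)$ negations, whatever its size. In particular, subexponential security requires $\Omega(\log n)$ negations. The distinguisher is a single parity, and its existence follows from Lebesgue's covering theorem.
\item If subexponentially secure generators exist, then $\log H+O(1)$ negations suffice for every $H$ up to a fixed power of $n$. One-way functions alone give a generator, secure in the standard sense, with $\log\log n+\omega(1)$ negations.
\end{enumerate}
The two bounds match up to a constant factor for quasi-polynomial security, and up to a factor $1+o(1)$ for subexponential security.
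\end{abstract}

\section{Introduction}

Monotone circuits are far better understood than general ones, and counting NOT gates gives a natural way to move from the first model to the second. The scale is short. By theorems of Markov \cite{Markov} and Fischer \cite{Fischer}, every circuit on $n$ inputs can be rewritten, with polynomial overhead, to use only $\lceil\log(n+1)\rceil$ negations. Goldreich and Izsak \cite{GI} asked where cryptography sits on this scale. They showed that one-way functions can be monotone, if they exist at all, and that pseudorandom generators cannot. Guo, Malkin, Oliveira and Rosen \cite{GMOR} then proved that pseudorandom \emph{functions} need $\log n-O(1)$ negations. For pseudorandom \emph{generators} they left the entire range open. They considered it plausible that most primitives need $\Omega(\log n)$ negations, but could not rule out a generator with just one. To our knowledge, the lower bound for generators has remained at one negation since.

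We begin with notation. Logarithms are in base $2$. For strings $x,y$ we write $x\preceq y$ if $x_i\le y_i$ for all $i$, and $|x|$ for the Hamming weight of $x$. The uniform distribution on $\bits^n$ is $U_n$. Circuits consist of binary AND and OR gates, NOT gates, and the constants $0$ and $1$. A function $F\colon\bits^n\to\bits^m$ is \emph{computed with $t$ negations} if one circuit with at most $t$ NOT gates computes all $m$ outputs. The \emph{bias} of a nonempty set $T\subseteq[m]$ of outputs is $\big|\E(-1)^{\sum_{j\in T}F_j(U_n)}\big|$, and $F$ is \emph{$\eps$-biased} if every such set has bias at most $\eps$.

\begin{definition}[Bits of security]
A function $F\colon\bits^n\to\bits^m$ with $m>n$ has \emph{$H$ bits of security} if every circuit $D$ of size at most $2^H$ satisfies
\[
\big|\Pr[D(F(U_n))=1]-\Pr[D(U_m)=1]\big|\le 2^{-H}.
\]
\end{definition}

A pseudorandom generator in the standard sense is an efficiently computable family with $\omega(\log n)$ bits of security. We call security \emph{quasi-polynomial} if $H=(\log n)^{c}$ for a constant $c>1$, and \emph{subexponential} if $H=n^{\Omega(1)}$. The stretch is \emph{polynomial} if $m\ge n^{1+\delta}$ for a constant $\delta>0$.

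In this work we determine the number of negations needed at polynomial stretch, as a function of $H$, up to an additive $\log\log n+O(1)$. The expectation of \cite{GMOR} turns out to be correct for subexponential security and incorrect for standard security.

\subsection{Secure generators need many negations}

Our main result is an unconditional lower bound, which holds for circuits of any size.

\begin{theorem}[Informal version of Corollary \ref{cor:poly}]\label{thm:intro-lb}
A generator with $m\ge n^{1+\delta}$ outputs and $H\le n^{\delta/8}$ bits of security needs $\log H-\log\log n-O(1)$ negations.
\end{theorem}

Subexponential security therefore costs $\Omega(\log n)$ negations. When $m\ge n^9$ and $H=\Omega(n)$, the bound is $\log n-\log\log n-O(1)$, which is nearly the Markov--Fischer maximum.

\medskip
\noindent\textbf{Finding a chain with many changes.}
A circuit with $t$ negations divides the cube into $K=2^t$ pieces. It is monotone on each piece, and every chain visits the pieces in order. Now suppose its output is long and pseudorandom. Then the output almost always has weight close to $m/2$. Two comparable strings of nearly equal weight are nearly equal, so the output barely moves while a chain of typical seeds stays in one piece. Along such a chain it can make fewer than $K$ large changes.

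It remains to find a chain of typical seeds with $K$ large changes. A random chain will not do, since the generator may stay constant along it for a long time. We instead map a whole $d$-dimensional grid, with $d=\Theta(K)$, into the cube at random. Opposite sides of the grid receive nearly independent seeds, and hence very different outputs. The faces around any one grid point receive chains of seeds. Lebesgue's covering theorem then forces $d+1$ different outputs to meet somewhere in the grid, and this gives the chain. The grid has only $n^{O(d)}$ faces, so $O(d\log n)$ bits of security make all of its seeds typical at once.

\subsection{A parametrized bound on the bias}

The argument uses only the fact that short parities of the output are nearly unbiased. It also lets us trade stretch against bias through a parameter $\rho$.

\begin{theorem}\label{thm:main}
Let $n$ be at least a sufficiently large absolute constant, and let $1\le\rho\le\log n$ and $0\le t\le\log n$ be integers. Suppose that $F\colon\bits^n\to\bits^m$ is computed with $t$ negations, and that
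\[
m\ \ge\ 10^9\, n^{1+3/\rho}\,2^{7t}\log^{10}n .
\]
Then some nonempty set of at most $80\rho^2 2^t$ outputs has bias greater than $n^{-520\rho^2 2^t}$.
\end{theorem}

Constant $\rho$ gives Theorem \ref{thm:intro-lb}, and $\rho=\lfloor\log n\rfloor$ gives lower bounds at nearly linear stretch (Corollary \ref{cor:nearlinear}). We have not optimized the constants. For constant $\rho$ the bias bound $2^{-O(2^t\log n)}$ is tight up to the factor $\log n$ in the exponent. Indeed, an $\eps$-biased generator needs only $O(\log(m/\eps))$ seed bits \cite{NN}, and Fischer's theorem computes it with $\log\log(m/\eps)+O(1)$ negations.

\subsection{Generators with few negations}

The same shortcut is available for pseudorandom generators: read only $\ell$ bits of the seed and pay $\log\ell+O(1)$ negations. Starting from a generator with $\ell^\kappa$ bits of security, this costs $\frac1\kappa\log H+O(1)$ negations. Under polynomial hardness it gives nothing below $\Omega(\log n)$. We show that the number of negations need not depend on $\ell$ at all.

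\begin{theorem}\label{thm:ub}
Let $\ell\ge2$ and $H\ge1$ be integers, and let $G\colon\bits^\ell\to\bits^m$ be computed by a circuit of size $s$. There is a function $F\colon\bits^{n}\to\bits^m$ with $n=O(H\ell^7\log\ell)$ such that
\begin{enumerate}
\item[(i)] $F(U_n)$ is within statistical distance $2^{-H}$ of $G(U_\ell)$, and
\item[(ii)] $F$ has a circuit of size $O(s)+\poly(n)$ with at most $\log H+6$ negations.
\end{enumerate}
The circuit for $F$ can be constructed in polynomial time from the circuit for $G$ and $1^H$.
\end{theorem}

The construction hides the seed of $G$ in one small block of the input, as the unique path in a sparse random graph. A monotone circuit can read both polarities of every seed bit off that path. Negations are needed only to select a suitable block.

It follows that one-way functions give standard generators, of any polynomial stretch, with $\log\log n+\omega(1)$ negations (Corollary \ref{cor:owf}). Combining our two bounds gives the following.

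\begin{theorem}[Corollaries \ref{cor:poly} and \ref{cor:subexp}]\label{thm:tight}
Fix $\delta>0$, and assume that subexponentially secure generators exist. There is $\gamma>0$ such that the following holds for $1\le H\le n^\gamma$. The least number $t$ of negations in a polynomial-size generator with $\lceil n^{1+\delta}\rceil$ outputs and $H$ bits of security satisfies
\[
\log H-\log\log n-O(1)\ \le\ t\ \le\ \log H+O(1).
\]
\end{theorem}

Thus $t=\Theta(\log\log n)$ for quasi-polynomial security, and $t=(1+o(1))\log H$ whenever $H=(\log n)^{\omega(1)}$.

\subsection{Related work and open questions}

Besides pseudorandom functions, \cite{GMOR} proves negation lower bounds for error-correcting codes, hard-core predicates and extractors, and shows that one-way permutations and small-bias generators cannot be monotone. Miller et al.\ \cite{MSSV} treat collision-resistant hashing and one-way injections and surjections. Blais et al.\ \cite{BCOST} study learning of circuits with few negations. The closest analogue of our trade-off is due to Chen et al.\ \cite{CGLLS}, who use Fourier analysis on slices to show that exponentially secure weak pseudorandom functions need $\log n-O(\log\log n)$ negations. Attacks on pseudorandom functions choose or see the inputs of the circuit. An attack on a generator sees one output and nothing of the seed, so those results do not apply here.

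Several of our ingredients are classical. The division of the cube into $2^t$ monotone pieces goes back to Markov \cite{Markov}. Covering and fixed-point theorems have given lower bounds in replicable learning \cite{CMY,DPVV}, although we know of no earlier use for negation complexity. Our upper bound uses Fischer's inverter \cite{Fischer} and Berkowitz's pseudo-complements \cite{Berkowitz}. Goldreich and Izsak \cite{GI} hide a non-monotone computation in the middle slice of the cube, which has measure $\Theta(1/\sqrt n)$. Our unique paths play the role of the uniquely satisfied term of Talagrand's random DNF \cite{Talagrand}, which has been used as an address in, e.g., \cite{Kane,CWX}. Unlike that DNF, they are computed by small circuits.

Two cases are not resolved by our results. At standard security the additive $\log\log n$ matters: our lower bound is only $\omega(1)$, while our upper bound is $\log\log n+\omega(1)$. Also, Theorem \ref{thm:main} needs superlinear stretch. It rules out a single negation at polynomial stretch, but says nothing about $m=n+1$.

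\begin{question}
Does every standard generator of polynomial stretch need $\Omega(\log\log n)$ negations? Can a generator that stretches its seed by one bit be computed with a single negation?
\end{question}

\paragraph{Organization} Section \ref{sec:lb} proves the lower bounds, and Section \ref{sec:ub} gives the construction.

\section{Lower Bounds for Long Generators}\label{sec:lb}

Fix $n,\rho,t$ as in Theorem \ref{thm:main}, and set
\[
K=2^t,\qquad \beta=n^{1/\rho},\qquad d=4\rho K,\qquad L=\lceil d\sqrt n\rceil,\qquad h=10\rho d .
\]
By discarding outputs we may assume that $m=\lceil 10^9\beta^3nK^7\log^{10}n\rceil$. Let $\Delta=\sqrt{2hm\beta}$. Since $K\le n$ and $\rho\le\log n$, we have $d\le4n\log n$. For large $n$ this gives
\begin{equation}\label{eq:sizes}
m\le n^{12},\qquad 2L+1\le n^2,\qquad 2dL\le n^3/4 .
\end{equation}
Call $y\in\bits^m$ \emph{balanced} if $\big||y|-m/2\big|\le\Delta/2$.

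A \emph{face} of the grid $\{0,\dots,L\}^d$ is a set $\sigma=J_1\times\dots\times J_d$ in which each $J_i$ consists of one integer or two consecutive integers from $\{0,\dots,L\}$. Two faces are \emph{opposite} if, for some $i$, one has $J_i=\{0\}$ and the other has $J_i=\{L\}$. A \emph{flag} is a sequence of faces $\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_d$. There are $(2L+1)^d\le n^{2d}$ faces and $L^d2^dd!\le(2dL)^d$ flags.

\begin{definition}[Spread box]\label{def:box}
A \emph{spread box} for $F$ is a map $Z$ from faces to $\bits^n$ such that
\begin{enumerate}
\item[(i)] $Z(\sigma)\succeq Z(\sigma')$ whenever $\sigma\subseteq\sigma'$,
\item[(ii)] $F(Z(\sigma))$ is balanced for every face $\sigma$, and
\item[(iii)] $F(Z(\sigma))\oplus F(Z(\sigma'))$ is balanced whenever $\sigma$ and $\sigma'$ are opposite.
\end{enumerate}
\end{definition}

The proof has two halves. The first says that small bias produces a spread box, however $F$ is computed.

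\begin{theorem}\label{thm:exists}
If every nonempty set of at most $2h$ outputs of $F$ has bias at most $n^{-13h}$, then $F$ has a spread box.
\end{theorem}

The second says that a spread box forces many negations.

\begin{theorem}\label{thm:nobox}
If $F$ is computed with $t$ negations, then $F$ has no spread box.
\end{theorem}

Since $2h=80\rho^2K$ and $13h=520\rho^2K$, Theorems \ref{thm:exists} and \ref{thm:nobox} together prove Theorem \ref{thm:main}. We derive its consequences before turning to their proofs.

\begin{corollary}\label{cor:poly}
Fix $0<\delta\le8$. Let $F\colon\bits^n\to\bits^m$ be computed with $t$ negations, where $m\ge n^{1+\delta}$ and $n$ is large. If $F$ has $H$ bits of security, or if $F$ is $2^{-H}$-biased, then
\[
t\ \ge\ \min\Big\{\log H-\log\log n-O_\delta(1),\ \ \frac\delta8\log n\Big\}.
\]
\end{corollary}

\begin{proof}
Suppose that $t\le\frac\delta8\log n$, and take $\rho=\lceil30/\delta\rceil$. Then $n^{3/\rho}2^{7t}\le n^{0.975\delta}$, so Theorem \ref{thm:main} applies. The parity it provides has a circuit of size at most $320\rho^22^t$. Its advantage is half its bias, and so exceeds $n^{-521\rho^22^t}$. Under either hypothesis it follows that
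\begin{equation}\label{eq:H}
H<521\rho^2\,2^t\log n . \qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{cor:nearlinear}
Let $n$ be large, $H\le n$ and $m\ge nH^7$. Every $F\colon\bits^n\to\bits^m$ with $H$ bits of security needs $\log H-3\log\log n-O(1)$ negations.
\end{corollary}

\begin{proof}
Suppose that $F$ is computed with $t$ negations, where $2^t\le H/(521\log^3n)$. Take $\rho=\lfloor\log n\rfloor$, so that $n^{3/\rho}\le16$. Then $nH^7$ exceeds the stretch required by Theorem \ref{thm:main}. As in the previous proof we obtain \eqref{eq:H}, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exists}}

We start with the usual moment bound for almost independent bits (cf.\ \cite{BR}).

\begin{claim}\label{claim:moment}
Let $Y\in\bits^m$ be a random string in which every nonempty set of at most $2h$ coordinates has bias at most $n^{-13h}$. Then $Y$ fails to be balanced with probability at most $2n^{-10d}$.
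\end{claim}

\begin{proof}
Let $S=\sum_j(-1)^{Y_j}=m-2|Y|$, so that $Y$ is balanced exactly when $|S|\le\Delta$. Expand $S^{2h}$ as a sum over $2h$-tuples of indices. At most $(2h-1)!!\,m^h\le(2hm)^h$ tuples contain every index an even number of times. Each other tuple contributes at most $n^{-13h}$ to the expectation. By Markov's inequality and \eqref{eq:sizes},
\[
\Pr[|S|>\Delta]\le\frac{(2hm)^h+n^{-13h}m^{2h}}{(2hm\beta)^h}\le\beta^{-h}+n^{-13h}m^h\le n^{-10d}+n^{-h}\le2n^{-10d}. \qedhere
\]
\end{proof}

Under the hypothesis of Theorem \ref{thm:exists}, the claim applies to $F(x)$ for a uniform $x$. It also applies to $F(x)\oplus F(x')$ for independent uniform $x,x'$, since the biases of this string are the squares of those of $F$.

\subsubsection{The Random Box}

For every seed coordinate $c\in[n]$ and every direction $i\in[d]$, choose a uniform bit $b_{c,i}$ and a uniform threshold $\theta_{c,i}\in\{1,\dots,L\}$. Also choose a uniform bit $b_{c,0}$ for every $c$. All choices are independent. For a grid point $v$ and a face $\sigma$, define $X(v),Z(\sigma)\in\bits^n$ by
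\[
X(v)_c=b_{c,0}\oplus\bigoplus_{i=1}^d b_{c,i}\,\ind{v_i\ge\theta_{c,i}},
\qquad
Z(\sigma)=\bigwedge_{v\in\sigma}X(v),
\]
where the AND is taken coordinatewise. Condition (i) of Definition \ref{def:box} always holds. The next claim says that events which are rare for uniform seeds are also rare for the seeds in the box.

\begin{claim}\label{claim:density}
Let $\sigma,\sigma'$ be opposite faces, and let $A\subseteq\bits^n\times\bits^n$ have uniform measure $\mu(A)$. Then
\[
\Pr[(Z(\sigma),Z(\sigma'))\in A]\le e^8\sqrt{\mu(A)} .
\]
Likewise, $\Pr[Z(\sigma)\in A]\le e^8\sqrt{\mu(A)}$ for every face $\sigma$ and every $A\subseteq\bits^n$.
\end{claim}

\begin{proof}
Pick $v\in\sigma$ and $v'\in\sigma'$, and let $i$ be a direction with $\{v_i,v'_i\}=\{0,L\}$. Fix $c$ and condition on the thresholds. The bit $X(v)_c\oplus X(v')_c$ is an XOR that includes $b_{c,i}$ and not $b_{c,0}$, while $X(v)_c$ includes $b_{c,0}$. Hence $(X(v)_c,X(v')_c)$ is uniform on $\bits^2$.

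The bit $X(\cdot)_c$ is constant on $\sigma=J_1\times\dots\times J_d$ unless, for some $j$, we have both $J_j=\{\theta_{c,j}-1,\theta_{c,j}\}$ and $b_{c,j}=1$. This has probability at most $d/(2L)$, and the same holds for $\sigma'$. So the law $p$ of $(Z(\sigma)_c,Z(\sigma')_c)$ satisfies $|p(w)-\frac14|\le d/L\le n^{-1/2}$ for all $w\in\bits^2$. Therefore
\[
4\sum_w p(w)^2=1+4\sum_w\big(p(w)-\tfrac14\big)^2\le1+\frac{16}n .
\]
Different coordinates $c$ are independent. Thus the density $g$ of $(Z(\sigma),Z(\sigma'))$ with respect to $\mu$ has $\E_\mu[g^2]\le(1+16/n)^n\le e^{16}$. By Cauchy--Schwarz, $\E_\mu[g\mathbf 1_A]\le e^8\sqrt{\mu(A)}$.

For a single face, the law $p$ of $Z(\sigma)_c$ satisfies $|p(w)-\frac12|\le n^{-1/2}$. So $2\sum_wp(w)^2\le1+4/n$, and we conclude in the same way.
\end{proof}

\subsubsection{The Random Box Is Spread}

By Claims \ref{claim:moment} and \ref{claim:density}, condition (ii) fails at a given face with probability at most $e^8\sqrt2\,n^{-5d}$. The same bound holds for condition (iii) at a given pair of opposite faces. The probability that anything fails is therefore at most
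\[
\big(n^{2d}+n^{4d}\big)\,e^8\sqrt2\,n^{-5d}<1 .
\]
Some outcome of $Z$ is a spread box, which proves Theorem \ref{thm:exists}. \qed

\subsection{Proof of Theorem \ref{thm:nobox}}

We need one fact about circuits and one about topology. The first is Markov's observation \cite{Markov}, whose proof we include for completeness.

\begin{claim}\label{claim:pieces}
If $F$ is computed with $t$ negations, then there is a map $\phi\colon\bits^n\to\{0,\dots,K-1\}$ with the following property. Whenever $x\preceq y$ we have $\phi(x)\le\phi(y)$, and if moreover $\phi(x)=\phi(y)$, then $F(x)\preceq F(y)$.
\end{claim}

\begin{proof}
List the NOT gates in topological order. Let $\phi(x)$ be the integer whose binary digits are the values entering these gates, with the first gate most significant. Let $x\preceq y$, and consider the first NOT gate whose input differs on $x$ and $y$. All earlier NOT gates have the same outputs on $x$ and $y$. With those outputs fixed, the input of this gate is a monotone function of the seed, so it is $0$ on $x$ and $1$ on $y$. Hence $\phi(x)<\phi(y)$. If there is no such gate, then $\phi(x)=\phi(y)$, and the same reasoning applies to every output of the circuit.
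\end{proof}

\begin{fact}[Lebesgue's covering theorem \cite{Lebesgue}; see {\cite[Chapter IV]{HW}}]\label{fact:lebesgue}
Suppose that finitely many closed sets cover $[0,L]^d$, and that none of them meets two opposite facets. Then some point lies in at least $d+1$ of the sets.
\end{fact}

Given a coloring of the faces, call a flag \emph{rainbow} if its $d+1$ faces have distinct colors.

\begin{claim}\label{claim:rainbow}
If opposite faces always receive different colors, then some flag is rainbow.
\end{claim}

\begin{proof}
Let $o(\sigma)\in[0,L]^d$ be the center of the face $\sigma$. The barycentric subdivision of the grid writes each $p\in[0,L]^d$ uniquely as a convex combination $p=\sum_\sigma\lambda_\sigma(p)\,o(\sigma)$ whose support is totally ordered by inclusion. The functions $\lambda_\sigma$ are continuous. For each color $\alpha$, let $C_\alpha$ be the set of points $p$ such that $\lambda_\sigma(p)\ge1/(d+1)$ for some face $\sigma$ of color $\alpha$. These sets are closed. They cover $[0,L]^d$, because each support has at most $d+1$ faces.

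If $p_i=0$, then every face in the support of $p$ has $J_i=\{0\}$, and similarly if $p_i=L$. So a set $C_\alpha$ meeting two opposite facets would give two opposite faces of color $\alpha$. By Fact \ref{fact:lebesgue}, some point lies in $d+1$ of the sets. Its support is a rainbow flag.
\end{proof}

Now suppose that $F$ is computed with $t$ negations and has a spread box $Z$. We will find a coloring that contradicts Claim \ref{claim:rainbow}.

Let $q=\lceil12d\log n\rceil$. For every piece $a\in\{0,\dots,K-1\}$ and every $u\in[q]$, choose an output index $I(a,u)\in[m]$ uniformly and independently. Give the face $\sigma$ the color
\[
\big(a,\ F_{I(a,1)}(Z(\sigma)),\ \dots,\ F_{I(a,q)}(Z(\sigma))\big),\qquad\text{where } a=\phi(Z(\sigma)).
\]
Each piece has its own sample, so that changes of color in different pieces are independent events.

The stretch enters through the inequality
\begin{equation}\label{eq:stretch}
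\frac{2dLq\Delta}{m}\le\frac1\beta .
\end{equation}
To verify it, use $L\le2d\sqrt n$, $q\le13d\log n$, $h=10\rho d$, $d=4\rho K$ and $\rho\le\log n$:
\[
\Big(\frac{2dLq\Delta\beta}{m}\Big)^2\le\frac{32\,d^4q^2h\,\beta^3n}{m}\le\frac{54080\cdot4^7\,\rho^8K^7\beta^3n\log^2n}{m}\le1 .
\]
In particular, $\Delta\le m/2$.

\begin{claim}\label{claim:opposite}
With probability at least $3/4$, no two opposite faces have the same color.
\end{claim}

\begin{proof}
Let $\sigma,\sigma'$ be opposite. They can share a color only if $\phi(Z(\sigma))=\phi(Z(\sigma'))$, in which case the same $q$ indices are used for both. By condition (iii), $F(Z(\sigma))$ and $F(Z(\sigma'))$ agree in at most $(m+\Delta)/2\le3m/4$ positions. So the colors agree with probability at most $(3/4)^q\le n^{-4.9d}$. There are at most $n^{4d}$ pairs.
\end{proof}

\begin{claim}\label{claim:norainbow}
With probability at least $3/4$, no flag is rainbow.
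\end{claim}

\begin{proof}
Fix a flag and let $z_j=Z(\sigma_j)$. By condition (i), $z_0\succeq z_1\succeq\dots\succeq z_d$. By Claim \ref{claim:pieces}, the indices $j$ with $\phi(z_j)=a$ form an interval $P_a$, possibly empty, along which $F(z_j)$ decreases coordinatewise. Each output thus changes at most once along $P_a$. Let $B_a\subseteq[m]$ be the set of outputs that do change there. Its size is the difference between the weights of the first and last output strings in $P_a$. Both are balanced by condition (ii), so $|B_a|\le\Delta$. The sets $B_a$ do not depend on the sample $I$.

The value of $\phi$ changes in fewer than $K$ of the $d$ steps of the flag. So at least $r:=d-K\ge3\rho K$ steps lie inside some interval $P_a$. If the flag is rainbow, then at each such step some output $F_{I(a,u)}$ changes. No pair $(a,u)$ can account for two steps. Hence at least $r$ of the $Kq$ pairs $(a,u)$ satisfy $I(a,u)\in B_a$. Since $r\ge3K$, this has probability at most
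\[
\binom{Kq}{r}\Big(\frac\Delta m\Big)^r\le\Big(\frac{eKq\Delta}{rm}\Big)^r\le\Big(\frac{q\Delta}m\Big)^r .
\]
Summing over all flags and using \eqref{eq:sizes} and \eqref{eq:stretch}, the probability that some flag is rainbow is at most
\[
(2dL)^d\Big(\frac{q\Delta}m\Big)^r=(2dL)^K\Big(\frac{2dLq\Delta}m\Big)^r\le\Big(\frac{n^3}4\Big)^Kn^{-r/\rho}\le\frac14 . \qedhere
\]
\end{proof}

Some choice of $I$ satisfies the conclusions of both Claim \ref{claim:opposite} and Claim \ref{claim:norainbow}. This contradicts Claim \ref{claim:rainbow} and completes the proof of Theorem \ref{thm:nobox}. \qed

\section{Upper Bounds from Unique Paths}\label{sec:ub}

This section proves Theorem \ref{thm:ub}. Write $\Th_j(u)=\ind{|u|\ge j}$ for the threshold functions, which have monotone circuits of polynomial size. All our negations come from one use of the following result.

\begin{fact}[Fischer \cite{Fischer}]\label{fact:fischer}
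For every $k$, one can construct in time $\poly(k)$ a circuit with $\lceil\log(k+1)\rceil$ negations that maps $(w_1,\dots,w_k)$ to $(\neg w_1,\dots,\neg w_k)$.
\end{fact}

Together with pseudo-complements \cite{Berkowitz}, it negates a sparse string at a cost that depends only on the sparsity.

\begin{claim}\label{claim:sparse}
For all $N$ and $k$, there is a circuit of size $\poly(N,k)$ with $\lceil\log(k+1)\rceil$ negations that negates every bit of $u\in\bits^N$, provided that $|u|<k$.
\end{claim}

\begin{proof}
Apply Fact \ref{fact:fischer} to $\Th_1(u),\dots,\Th_k(u)$. Let $u^{-i}$ be $u$ with its $i$th bit removed, and let the $i$th output be
\[
\bigvee_{j=0}^{k-1}\big(\neg\Th_{j+1}(u)\wedge\Th_j(u^{-i})\big).
\]
The $j$th term holds exactly when $|u|\le j\le|u|-u_i$, that is, when $j=|u|$ and $u_i=0$.
\end{proof}

We now define the blocks into which the input of $F$ is divided. Let $W$ be the least power of two with $W\ge(\ell+2)^2$. Consider a directed graph with layers $V_0,\dots,V_{\ell+1}$. The layers $V_0$ and $V_{\ell+1}$ consist of a single source and a single sink, and every other layer is a copy of $\{0,\dots,W-1\}$. Each pair of vertices in consecutive layers is a potential edge and owns $\log W$ input bits. The edge is \emph{present} if all these bits are $1$. A \emph{block} consists of these at most $\ell W^2\log W$ bits. On a uniform block, the edges are present independently with probability $1/W$. A \emph{path} will always mean a path of present edges from the source to the sink.

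\begin{claim}\label{claim:unique}
A uniform block has a path with probability at most $1/W$, and has exactly one path with probability at least $1/(2W)$. Conditioned on there being exactly one, its internal vertices are uniform and independent.
\end{claim}

\begin{proof}
There are $W^\ell$ candidate paths, and each is present with probability $W^{-\ell-1}$. This gives the first bound.

Condition on a fixed candidate $\pi$ being present. Any other path contains a \emph{detour}, which leaves $\pi$ in some layer $i$, avoids it in the layers strictly between $i$ and $j$, and rejoins it in a layer $j\ge i+2$. A detour uses no edge of $\pi$. For given $i$ and $j$, the expected number of detours is at most $W^{j-i-1}W^{-(j-i)}=1/W$. There are at most $\binom{\ell+2}2\le W/2$ pairs $(i,j)$, so $\pi$ is the only path with conditional probability at least $1/2$. Summing over $\pi$ gives the second bound.

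The last statement holds because the distribution of the graph is invariant under permuting the vertices of each layer separately.
\end{proof}

Call a vertex \emph{live} if it lies on a path. Liveness is the AND of forward and backward reachability, so it has a monotone circuit of polynomial size. Hence so do the following bits:
\begin{itemize}
\item $e$, which is $1$ if the source is live, that is, if there is a path;
\item $f$, which is $1$ if some layer has two live vertices, that is, if there are at least two paths;
\item $y_i^b$, for $i\in[\ell]$ and $b\in\bits$, which is $1$ if $V_i$ has a live vertex congruent to $b$ modulo $2$.
\end{itemize}
When $e=1$ and $f=0$, we have $y_i^0=\neg y_i^1$ for every $i$. By Claim \ref{claim:unique}, the string $(y_1^1,\dots,y_\ell^1)$ is uniform conditioned on this event.

\begin{proof}[Proof of Theorem \ref{thm:ub}]
The input of $F$ consists of $M=2HW$ blocks, so $n\le2H\ell W^3\log W=O(H\ell^7\log\ell)$. Compute the bits $e_g$, $f_g$ and $y_{g,i}^b$ for each block $g\in[M]$. Apply Claim \ref{claim:sparse} with $k=24H$ to the string $u=(e_1,\dots,e_M,f_1,\dots,f_M)$, and call the resulting bits $\bar e_g$ and $\bar f_g$. This uses $\lceil\log(24H+1)\rceil\le\log H+6$ negations. The rest of the circuit is monotone. It computes
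\[
\mathrm{sel}_g=e_g\wedge\bar f_g\wedge\bigwedge_{g'<g}(\bar e_{g'}\vee f_{g'}),
\qquad
Y_i^b=\bigvee_{g\in[M]}\big(\mathrm{sel}_g\wedge y_{g,i}^b\big).
\]
By De Morgan's laws, there is a monotone circuit of size $O(s)$ that maps $(y,\neg y)$ to $G(y)$. Feed $(Y^1,Y^0)$ into this circuit, and let $F$ be its output. This establishes (ii) and the claim about construction time.

For (i), call an input \emph{good} if some block has exactly one path and fewer than $12H$ blocks have a path. Whether an input is good is determined by $u$. On a good input $|u|<24H$, so $\bar e_g$ and $\bar f_g$ are the true negations of $e_g$ and $f_g$. Then $\mathrm{sel}_g=1$ exactly for the first block with a unique path. It follows that $Y^0=\neg Y^1$, and that $F$ outputs $G(Y^1)$. The blocks are independent, so $Y^1$ is uniform conditioned on any good value of $u$.

The statistical distance between $F(U_n)$ and $G(U_\ell)$ is therefore at most the probability that the input is not good. By Claim \ref{claim:unique}, this is at most
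\[
\Big(1-\frac1{2W}\Big)^M+\binom M{12H}W^{-12H}\le e^{-H}+\Big(\frac e6\Big)^{12H}\le2^{-H}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:owf}
Assume that there are one-way functions secure against polynomial-size circuits. For every constant $c>1$ and every function $\alpha(n)\to\infty$, there is a pseudorandom generator with $\lceil n^c\rceil$ outputs that is computed, for large $n$, by polynomial-size circuits with at most $\log\log n+\alpha(n)$ negations.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor n^{1/10}\rfloor$. By \cite{HILL} there is a pseudorandom generator $G$ from $\ell$ bits to $\lceil n^c\rceil$ bits. Apply Theorem \ref{thm:ub} with $H=\lfloor\min\{2^{\alpha(n)-6},\log n\}\cdot\log n\rfloor$. The resulting function reads $o(n)$ bits, and we pad its seed to length $n$. Since $H=\omega(\log n)$, its output is at negligible statistical distance from that of $G$.
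\end{proof}

\begin{corollary}\label{cor:subexp}
Assume that subexponentially secure generators exist, and fix $c>1$. There is $\gamma>0$ such that, for large $n$ and every $1\le H\le n^\gamma$, some polynomial-size generator with $\lceil n^c\rceil$ outputs has $H$ bits of security and at most $\log H+8$ negations.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor n^{1/10}\rfloor$. By standard length extension, there are a constant $0<\kappa\le1$ and a polynomial-size generator $G$ from $\ell$ bits to $\lceil n^c\rceil$ bits with $\ell^\kappa$ bits of security. Take $\gamma=\kappa/20$, so that $\ell^\kappa\ge H+1$. Apply Theorem \ref{thm:ub} with $\lceil H\rceil+1$ in place of $H$. The resulting function reads $O(n^{3/4}\log n)$ bits, and we pad its seed to length $n$. A circuit of size $2^H$ has advantage at most $2^{-H-1}+2^{-H-1}=2^{-H}$ against it. The number of negations is at most $\log(H+2)+6\le\log H+8$.
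\end{proof}

Theorem \ref{thm:tight} now follows from Corollaries \ref{cor:poly} and \ref{cor:subexp}, after decreasing $\gamma$ so that $\gamma\le\min\{\delta/8,1\}$.

\end{document}
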